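\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\title[Stability of general linear sections]{Stability and $G$-stable rank of general linear sections of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove restriction theorems for hypersurfaces in geometric invariant theory, with bounds independent of the degree and no assumption on the singularities. A form of $G$-stable rank, or of slice rank, at most $m$ keeps that rank on a general subspace of dimension $m(m+1)/2$. A subspace of dimension $O(m/\varepsilon^2)$ keeps the $G$-stable rank up to a factor $1-\varepsilon$. We also bound the instability of general linear sections of a semistable hypersurface.
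\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the restriction problem for hypersurfaces in geometric invariant theory (GIT): how much of the stability of a form survives on a general linear subspace, and how large must the subspace be? For vector bundles, the corresponding problem is the subject of the theorems of Grauert--M\"ulich \cite{GM} and Mehta--Ramanathan \cite{MR}. For smooth hypersurfaces, Bertini's theorem gives the answer. We allow arbitrary singularities and multiple components.

Let $V$ be a complex vector space of dimension $N$ and let $f\in S^dV^*$ be a nonzero form. We consider all the ways of choosing coordinates on $V$, and weights $w_i\geq 0$ for them, so that every monomial of $f$ has weight at least $d$. We put
\[
r(f)=\min\sum_i w_i,\qquad \nu(f)=\min\sum_i w_i^2 .
\]
The first number is the \emph{$G$-stable rank} of Derksen \cite{Der}, in its version for forms \cite{Jia}. The second is Kempf's measure of instability \cite{Kem} in a different normalization. We have $r(f)\le\nu(f)\le N$, and either number equals $N$ exactly when $f$ is semistable. A close relative is the \emph{slice rank} $\sr(f)$, the least codimension of a linear subspace on which $f$ vanishes. For $1\le k\le N$, we write $r_k(f)$, $\nu_k(f)$ and $\sr_k(f)$ for the invariants of the restriction of $f$ to a general subspace of dimension $k$.

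By Draisma's Noetherianity theorem \cite{Dra}, an upper bound on one of these ranks can be tested on subspaces of bounded dimension. The dimension obtained in this way is not explicit, and it depends on $d$. For the slice rank of cubics there are effective results. Derksen, Eggermont and Snowden \cite{DES} proved a restriction theorem with exponential bounds. Kazhdan--Polishchuk \cite{KP} and Polishchuk--Wang \cite{PW} bounded the codimension of the intersection of all the linear subspaces of minimal codimension in a cubic, the latter by a quadratic function of the slice rank. The related problem of restricting tensors to coordinate subspaces, with a loss in the rank, is studied in \cite{Kar} and \cite{BC}.

Our main results are the three theorems below. The degree does not appear in any of them. The first gives a dimension from which on nothing is lost.

\begin{thm}\label{m1}
Let $m$ be an integer and suppose that $m(m+1)/2\le k\le N$.
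\begin{enumerate}[(i)]
\item If $r(f)\le m$, then $r_k(f)=r(f)$.
\item If $\sr(f)\le m$, then $\sr_k(f)=\sr(f)$.
\end{enumerate}
\end{thm}

The second applies in every dimension.

\begin{thm}\label{m2}
For $1\le k\le N$ we have
\[
\frac1{\sqrt{r_k(f)}}\le\frac1{\sqrt{r(f)}}+\frac1{\sqrt k}
\qquad\text{and}\qquad
\frac1{\nu_k(f)}\le\frac1k+\frac{k-1}{k\,\nu(f)} .
\]
\end{thm}

Since $r_k(f)\le\min\{r(f),k\}$, the first estimate is asymptotically sharp both as $k/r(f)\to0$ and as $k/r(f)\to\infty$, and similarly for the second. The formula $r_k(f)=\min\{r(f),k\}$ is false in general (Example \ref{ex}). For semistable forms we also control the sections of small codimension.

\begin{thm}\label{m3}
Let $f$ be semistable and let $1\le k<N$. Then
\[
\nu_k(f)\ \ge\ \frac{kN}{N+\min\{k-1,\,N-k\}} ,
\]
and the weights that compute $\nu_k(f)$ are all at least $1/2$. In particular, for a general hyperplane section these weights satisfy $\sum_i(w_i-1)^2<1$.
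\end{thm}

Theorem \ref{m3} implies that the moment polytope of any semistable form is asymptotically as large as possible in its first $o(N)$ rows (Corollary \ref{poly}). For the $n\times n$ determinant, where $N=n^2$, an exact statement of this kind for the first $n$ rows is proved in \cite{BHI}, following work of Kumar \cite{Kum}.

We leave two questions open. We do not prove that a general section of a semistable form is itself semistable, which would mean $\nu_k(f)=k$ in Theorem \ref{m3}. We also do not know whether the quadratic bound in Theorem \ref{m1} can be replaced by a linear one.

\subsection*{Organization}
Section \ref{sc} states the numerical criterion in the form we need and collects the basic properties of the invariants. In Section \ref{gd} we bound the dimension of the families of weightings that compute the ranks, and we deduce Theorem \ref{m1}. Theorem \ref{m2} is proved in Section \ref{lb}, and Theorem \ref{m3} in Section \ref{ss}.

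\section{The Numerical Criterion for Forms}\label{sc}

A basis $x_1,\dots,x_N$ of $V^*$ and real numbers $w_1,\dots,w_N$ define a \emph{weighting} $v$ of $V$. For a polynomial $g$, the value $v(g)$ is the least weight of a monomial of $g$, and $v(0)=\infty$. We have $v(gh)=v(g)+v(h)$. The function $v$ depends only on the filtration of $V^*$ by the subspaces $\langle x_i: w_i\ge a\rangle$. The weightings with a given multiset of weights, which we call their \emph{type}, thus form a flag variety.

\begin{defi}
A weighting is \textbf{admissible} for $f\in S^dV^*$ if $v(f)\ge d$. In this case $f_0$ denotes the sum of the terms of $f$ of weight exactly $d$. The \textbf{support} of a weighting with non-negative weights is the subspace $\langle x_i:w_i>0\rangle$ of $V^*$.
\end{defi}

In a fixed basis, the non-negative admissible weights form a rational polyhedron, which depends only on the set of monomials occurring in $f$. There are finitely many such sets. Hence the minima $r(f)$ and $\nu(f)$ are attained, by rational types from a finite list that depends only on $N$ and $d$. Replacing a negative weight by zero preserves admissibility, so the sign condition can be dropped from the definition of $\nu$. All three invariants vanish for $f=0$.

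\begin{lema}\label{basic}
Let $f\neq0$.
\begin{enumerate}[(i)]
\item Weights computing $\nu(f)$ satisfy $\sum w_i=\nu(f)$ and $\sum(w_i-1)^2=N-\nu(f)$.
\item We have $\sr(f)\le r(f)\le d\cdot\sr(f)$ and $r(f)\le\nu(f)\le N$.
\item The following are equivalent: $f$ is semistable for $SL(V)$; every admissible weighting has $\sum w_i\ge N$; $r(f)=N$; $\nu(f)=N$.
\item A weighting computing $r(f)$ has at most $r(f)$ positive weights.
\end{enumerate}
\end{lema}

\begin{proof}
If the weights $w_i$ are admissible, then so are the weights $w_i(t)=1+t(w_i-1)$ for every $t\ge0$. Differentiating $\sum w_i(t)^2$ at $t=1$ gives $\sum w_i^2=\sum w_i$ at a minimum. This proves (i), and also $r(f)\le\nu(f)$. The value $t=0$ gives $\nu(f)\le N$.

For admissible weights, each monomial of $f$ contains a variable of weight at least $1$, so $\sr(f)\le r(f)$. If $f\in(x_1,\dots,x_s)$, we can give weight $d$ to these variables and weight $0$ to the others. This completes (ii).

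By the Hilbert--Mumford criterion \cite{MFK}, $f$ is unstable if and only if some weighting has $\sum w_i=0$ and $v(f)>0$. After adding a constant to the weights, this says that some admissible weighting has $\sum w_i<N$. If there is one, then $\sum w_i(t)^2<N$ for small $t>0$, and so $r(f)\le\nu(f)<N$. If there is none, then $r(f)=\nu(f)=N$. This proves (iii).

For (iv), suppose that $n$ of the weights are positive. Subtracting a small $\varepsilon>0$ from each of them and dividing by $1-\varepsilon$ preserves admissibility. Hence $r(f)-n\varepsilon\ge(1-\varepsilon)r(f)$.
\end{proof}

\begin{lema}\label{semi}
Let $\iota$ be one of $r,\nu,\sr$. Then $\iota_k(f)$ is the maximum of $\iota(f|_L)$ over $L\in Gr(k,V)$, and it is non-decreasing in $k$. If $h$ lies in the closure of $GL(V)\cdot f$, then $\iota_k(h)\le\iota_k(f)$.
\end{lema}

\begin{proof}
Flag varieties are projective, so the forms on $\C^k$ that have an admissible weighting of a given type make up a closed set. For each $c$, the locus $\iota\le c$ is a finite union of such sets, and $\iota$ takes finitely many values. Thus the maximum is attained on a dense open subset of $Gr(k,V)$. Moreover, the condition that $\iota(f|_L)\le c$ for all $L$ is closed and $GL(V)$-invariant in $f$. Finally, the image in $L^*$ of an admissible filtration of $V^*$ is admissible for $f|_L$, and its weights are a sub-multiset of the original ones. This gives the monotonicity.
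\end{proof}

The next statement is the theory of Kempf \cite{Kem}, Kirwan \cite{Kir} and Ness \cite{Nes} in our normalization.

\begin{prop}\label{kempf}
Let $f\ne0$ and $\nu=\nu(f)$. There is a unique weighting that computes $\nu$, which we call \textbf{optimal}. Let $a_1>\dots>a_q\ge0$ be its distinct weights, and let $E_1,\dots,E_q$ be the graded pieces of $V^*$. Then there is a homogeneous polynomial $I$, of some degree $D>0$, on the weight $d$ part of $S^d(\bigoplus E_j)$, such that $I(f_0)\neq0$ and
\begin{equation}\label{semiinv}
I(g\cdot h)=\prod_j\det(g_j)^{Dda_j/\nu}\,I(h)\qquad\text{for } g=(g_j)\in\prod_jGL(E_j).
\end{equation}
The exponents in \eqref{semiinv} are integers.
\end{prop}

\begin{proof}
If $f$ is semistable, then all the weights equal $1$ by Lemma \ref{basic}, and uniqueness is clear. Suppose that $f$ is unstable. Let $v_\lambda$ be a weighting with weights $\lambda_i$ of sum zero, and suppose that $\mu=v_\lambda(f)/(d\|\lambda\|)$ is positive. Among the admissible weights of the form $\alpha+\beta\lambda_i$ with $\beta\ge0$, the least sum of squares is $(1/N+\mu^2)^{-1}$, and it is attained for one pair $(\alpha,\beta)$. So the weightings computing $\nu$ correspond to the one-parameter subgroups of $SL(V)$ that maximize $\mu$. By Kempf's theorem, these all define the same filtration up to scaling. Uniqueness follows.

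Suppose now that $I$ does not exist. We apply the Hilbert--Mumford criterion to $\prod GL(E_j)$, with the linearization twisted by the rational character $\prod\det(g_j)^{da_j/\nu}$. We obtain bases of the $E_j$ and weights $b_i$ with $v_b(f_0)>(d/\nu)\sum b_iw_i$. Lift these bases to $V^*$. For small $\varepsilon>0$, the weights $w_i+\varepsilon b_i$ give $f$ the value $d+\varepsilon v_b(f_0)$. After rescaling they are admissible, with sum of squares
\[
\nu+2\varepsilon\Big(\sum b_iw_i-\frac\nu d\,v_b(f_0)\Big)+O(\varepsilon^2)<\nu .
\]
This is a contradiction.
\end{proof}

\section{A Geometric Bound for Families of Weightings}\label{gd}

If a rank drops on the hyperplane $\ell=0$, then $\ell$ belongs to the support of a weighting that is minimal in a suitable sense. In this section we show that there are few such weightings. When $N$ is large, their supports cannot fill up $V^*$.

\begin{defi}
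A non-negative admissible weighting is \textbf{reduced} if the derivatives $\partial f_0/\partial x_i$ with $w_i>0$ are linearly independent.
\end{defi}

Since $f_0$ is intrinsically a polynomial in the graded pieces of $V^*$, this condition does not depend on the basis.

\begin{lema}\label{lower}
Suppose that a non-negative admissible weighting is not reduced. Then, after a linear change among the variables of one positive weight, the weight of one of them can be decreased without losing admissibility.
\end{lema}

\begin{proof}
The derivative $\partial f_0/\partial x_i$ has pure weight $d-w_i$. So there is a linear relation among the derivatives with respect to the variables of a single positive weight. After a change among these variables, one of them does not occur in $f_0$. Every monomial of $f$ that contains it has weight greater than $d$, so its weight can be decreased slightly.
\end{proof}

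\subsection{The dimension estimate}

\begin{lema}\label{syz}
Let $\varphi_1,\dots,\varphi_m$ be linearly independent forms of the same degree. The relations $\sum\lambda_j\varphi_j=0$ with $\lambda_j\in V^*$ form a space of dimension at most $\binom m2$.
\end{lema}

\begin{proof}
We may assume that the $\varphi_j$ have distinct leading monomials for some monomial order. Two distinct monomials of the same degree have at most one common monomial multiple in the next degree. So the $Nm$ products $x_i\varphi_j$ have at least $Nm-\binom m2$ distinct leading monomials, and they span a space of at least this dimension.
\end{proof}

\begin{prop}\label{dim}
Fix a non-negative type with $m$ positive weights. The reduced weightings of this type lie in a locally closed subset of the flag variety of dimension at most $\binom m2$. The union of their supports lies in a closed subset of $V^*$ of dimension at most $m(m+1)/2$.
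\end{prop}

\begin{proof}
Let $M$ be the closed set of admissible weightings of the given type, and let $v\in M$ be reduced. It suffices to show that $\dim T_vM\le\binom m2$. Indeed, the first assertion then holds for the open subset of $M$ where the local dimension is at most $\binom m2$. The second follows because each support has dimension $m$.

The tangent space of the flag variety at $v$ is spanned by the vector fields $x_i\,\partial/\partial x_j$ with $w_i<w_j$. It is graded, this field having the negative weight $w_i-w_j$. Differentiating the equations of $M$ shows that $v(Af)\ge d$ for every $A\in T_vM$. Let $A_0$ be the component of lowest weight of a nonzero $A\in T_vM$, and let $-c$ be its weight. The part of $Af$ of weight $d-c<d$ is $A_0f_0$. Hence $A_0f_0=0$.

The fields $A_0$ obtained in this way span the associated graded space of $T_vM$, which has dimension $\dim T_vM$. They only involve the $\partial/\partial x_j$ with $w_j>0$. So they are relations with linear coefficients among the $m$ independent forms $\partial f_0/\partial x_j$, and Lemma \ref{syz} applies.
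\end{proof}

\subsection{Hyperplanes on which a rank drops}

\begin{lema}\label{drop}
Let $f\ne0$, let $m$ be an integer, and let $H=\{\ell=0\}$ be a hyperplane. Suppose that $\sr(f|_H)<\sr(f)\le m$ or that $r(f|_H)<r(f)\le m$. Then $\ell$ lies in the support of a reduced weighting with rational weights, at most $m$ of which are positive.
\end{lema}

\begin{proof}
In the first case, $f$ lies in the ideal of a subspace $U\subset V^*$ of dimension $\sr(f)$ that contains $\ell$. Among the non-negative admissible weightings with support inside $U$, choose one with least sum of weights. This is a minimum over finitely many rational linear programs, so it exists and can be taken rational. It is reduced by Lemma \ref{lower}. Its support generates an ideal that contains $f$, so the support has dimension at least $\sr(f)$ and equals $U$.

In the second case, choose a rational weighting of $H$ that computes $r(f|_H)$, with basis $x_1,\dots,x_{N-1}$. It is reduced for $f|_H$ by Lemma \ref{lower}. By Lemma \ref{basic}(iv), it has at most $m-1$ positive weights.

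Given $e\in V$ with $\ell(e)=1$, extend the $x_i$ to $V$ so that they vanish on $e$. Let $u(e)\ge0$ be the least weight for $\ell$ that makes the resulting weighting of $V$ admissible for $f$. This number is rational, and it takes finitely many values as $e$ varies. Choose $e$ with $u=u(e)$ minimal. We have $u>0$, for otherwise $r(f)\le r(f|_H)$. Thus $\ell$ lies in the support.

It remains to check that this weighting is reduced. If it is not, there is a relation among the derivatives of $f_0$ with respect to variables of one positive weight. The relation involves $\partial/\partial\ell$, since otherwise its restriction to $H$ would contradict reducedness for $f|_H$. So $\partial_{e+z}f_0=0$ for some $z\in H$ such that $x_i(z)=0$ whenever $w_i\ne u$. Replacing $e$ by $e+z$ replaces $x_i$ by $x_i-x_i(z)\ell$. This changes neither the weighting nor $f_0$, but in the new coordinates $f_0$ does not involve $\ell$. Hence $u(e+z)<u$, a contradiction.
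\end{proof}

\begin{proof}[Proof of Theorem \ref{m1}]
Let $\iota$ be $r$ or $\sr$, and suppose that $\iota_k(f)<\iota(f)\le m$. By Lemma \ref{semi}, there are an integer $j>k$ and a subspace $W$ of dimension $j$ such that $\iota(f|_H)<\iota(f|_W)\le m$ for every hyperplane $H\subset W$. Apply Lemma \ref{drop} and Proposition \ref{dim} to $f|_W$. There are countably many rational types, so $W^*$ is a countable union of closed sets of dimension at most $m(m+1)/2$. Therefore $j\le m(m+1)/2\le k$, which is absurd.
\end{proof}

\begin{rmk}
The same argument shows that the linear subspaces of codimension $s=\sr(f)$ on which $f$ vanishes form a variety of dimension at most $\binom s2$. A quadric of rank $2s$ attains this bound.
\end{rmk}

\section{Lower Bounds for General Sections}\label{lb}

We now prove Theorem \ref{m2}. Using the argument of John's theorem on ellipsoids \cite{Joh}, we move $f$ in its orbit closure until its maxima on the unit sphere are well spread out. We then restrict to the span of $k$ of these maxima, chosen at random.

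Fix a Hermitian inner product on $V$. Let $\varphi$ be a nonzero homogeneous polynomial map from $V$ to a Hermitian space. We put $\|\varphi\|=\max_{|x|=1}|\varphi(x)|$, and we call the unit vectors where the maximum is attained \emph{contact points}. Let $\mathcal K(\varphi)$ be the convex hull of the projections $xx^*$, where $x$ runs over the contact points. It is compact, and its elements are positive semidefinite operators of trace one.

\subsection{Contact points}

\begin{lema}\label{cert}
Let $h$ be a nonzero form of degree $d$. Let $R$ be a convex combination of projections $xx^*$ onto contact points of $h$ that lie in a subspace $L$. Then
\[
\nu(h|_L)\ge\frac1{\tr R^2}\qquad\text{and}\qquad r(h|_L)\ge\frac1{\|R\|} .
\]
\end{lema}

\begin{proof}
Assume that $\|h\|=1$, and take a non-negative weighting of $L$ that is admissible for $h|_L$. By Gram--Schmidt, its basis can be chosen orthonormal. Let $B$ be the corresponding diagonal operator on $L$, with entries $w_i$. For a contact point $x\in L$, consider the function
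\[
\phi(\zeta)=e^{d\zeta}\,h(e^{-\zeta B}x).
\]
By admissibility, it is a finite linear combination of exponentials $e^{-c\zeta}$ with $c\ge0$. So it is bounded on each half-plane $\operatorname{Re}\zeta\ge-t$. For $t>0$ the maximum principle gives
\[
1=|\phi(0)|\le\sup_{\operatorname{Re}\zeta=-t}|\phi(\zeta)|\le e^{-dt}\,|e^{tB}x|^d .
\]
Differentiating at $t=0$, we find $\langle Bx,x\rangle\ge1$. Hence $\tr(BR)\ge1$. The lemma follows from the inequalities $\tr(BR)^2\le\tr B^2\cdot\tr R^2$ and $\tr(BR)\le\|R\|\tr B$.
\end{proof}

\begin{lema}\label{john}
Let $V=\bigoplus V_j$ be an orthogonal decomposition, let $G=\prod GL(V_j)$, and let $P$ act on $V_j$ as a real scalar $p_j$. Let $\varphi_i$ be finitely many nonzero homogeneous polynomial maps on $V$, of degrees $d_i\ge1$, and let $c_i\ge0$. Suppose that
\[
\Phi(g)=\sum_i\frac{c_i}{d_i}\log\|\varphi_i\circ g\|-\sum_jp_j\log|\det g_j|
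\]
is bounded below on $G$. Then there are nonzero maps $\psi_i$ in the closure of $\varphi_i\circ G$, and operators $\rho_i\in\mathcal K(\psi_i)$, such that the block diagonal part of $\sum c_i\rho_i$ is $P$.
\end{lema}

\begin{proof}
Let $g^{(n)}$ be a minimizing sequence for $\Phi$. After passing to a subsequence, the maps $\varphi_i\circ g^{(n)}/\|\varphi_i\circ g^{(n)}\|$ converge to maps $\psi_i$ of norm one. These lie in the orbit closures because $G$ contains the scalars. Taking the limit of $\Phi(g^{(n)}g)-\Phi(g^{(n)})$, we get
\[
\sum_i\frac{c_i}{d_i}\log\|\psi_i\circ g\|\ \ge\ \sum_jp_j\log|\det g_j|\qquad\text{for all }g\in G .
\]
Take $g=e^{tB}$, with $B$ Hermitian and block diagonal. We have
\[
\|\psi_i\circ e^{tB}\|=\max_{|x|=1}\frac{|\psi_i(x)|}{|e^{-tB}x|^{d_i}},
\]
and as $t\to0^+$ the points where this maximum is attained accumulate only at contact points of $\psi_i$. Dividing the inequality by $t$ and letting $t\to0^+$ therefore gives
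\[
\sum_ic_i\max_{\rho\in\mathcal K(\psi_i)}\tr(B\rho)\ \ge\ \tr(BP).
\]
Thus no linear functional separates $P$ from the compact convex set of block diagonal parts of the elements of $\sum c_i\mathcal K(\psi_i)$.
\end{proof}

\begin{prop}\label{spread}
Let $f\neq0$. For a suitable inner product on $V$, there are nonzero forms $h,h'$ in the closure of $GL(V)\cdot f$, and operators $\rho\in\mathcal K(h)$ and $\rho'\in\mathcal K(h')$, such that
\[
\tr\rho^2=\frac1{\nu(f)}\qquad\text{and}\qquad\|\rho'\|\le\frac1{r(f)} .
\]
\end{prop}

\begin{proof}
Write $\nu=\nu(f)$ and $r=r(f)$. Declare a basis of the optimal weighting to be orthonormal, and let $V_j$ be the coordinate subspace of weight $a_j$. The form $f_0$ is the limit of $t^{-d}f(t^{w_1}x_1,\dots,t^{w_N}x_N)$ as $t\to0^+$, so it lies in the orbit closure of $f$. By \eqref{semiinv}, there is a constant $C$ such that
\[
|I(f_0)|\prod_j|\det g_j|^{Dda_j/\nu}=|I(f_0\circ g)|\le C\,\|f_0\circ g\|^D .
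\]
So Lemma \ref{john} applies to the single map $f_0$, with $c_1=1$ and $p_j=a_j/\nu$. It gives a form $h$ and an element of $\mathcal K(h)$ with block diagonal part $P$. Since $h$ has pure weight $d$, its set of contact points is invariant under the circle $\{e^{i\theta P}\}$. Averaging over this circle removes the off-diagonal blocks. Hence $\rho=P$ lies in $\mathcal K(h)$, and $\tr P^2=\sum w_i^2/\nu^2=1/\nu$.

For the second assertion, choose integers $a>0$ and $b\ge0$ with $b=ad(N/r-1)$. Consider the vector $\xi=f^{\otimes a}\otimes\mathrm{id}_V^{\otimes b}$, on which $SL(V)$ acts by composition on the right. Take any weighting with $\sum w_i=0$, and let $w_{\min}$ be its least weight. The definition of $r$, applied to multiples of the weights $w_i-w_{\min}$, gives
\[
v(f)-d\,w_{\min}\le\frac dr\sum_i(w_i-w_{\min})=-\frac{dN}{r}\,w_{\min}.
\]
This says that $a\,v(f)+b\,w_{\min}$, which is the least weight occurring in $\xi$, is not positive. By the Hilbert--Mumford criterion, the orbit of $\xi$ stays away from zero. By homogeneity, there is $c>0$ such that
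\[
\|f\circ g\|^a\,\|g\|^b\ge c\,|\det g|^{ad/r}\qquad\text{for all } g\in GL(V).
\]
We apply Lemma \ref{john} with one block and $P=\mathrm{id}/r$ to the maps $f$ and $\mathrm{id}_V$, with $c_1=1$ and $c_2=N/r-1$. We obtain $\rho_1+c_2\rho_2=\mathrm{id}/r$. As $\rho_2$ is positive semidefinite, we can take $h'=\psi_1$ and $\rho'=\rho_1$.
\end{proof}

\subsection{Choosing the subspace}

For $\nu$ we use a second moment computation, as in Maurey's empirical method \cite{Pis}. For $r$ we use the following theorem.

\begin{thm}[{\cite[Theorem 1.4]{MSS}}]\label{mss}
Let $y_1,\dots,y_n$ be independent random vectors in $\C^N$ with finite support, such that $\sum\mathbb E\,y_iy_i^*=\mathrm{id}$ and $\mathbb E|y_i|^2\le\varepsilon$ for all $i$. Then $\|\sum y_iy_i^*\|\le(1+\sqrt\varepsilon)^2$ with positive probability.
\end{thm}

\begin{proof}[Proof of Theorem \ref{m2}]
Let $h$ and $\rho$ be as in Proposition \ref{spread}. Write $\rho=\mathbb E\,zz^*$, where $z$ is a random contact point of $h$ that takes finitely many values. Let $z_1,\dots,z_k$ be independent copies of $z$, and put $R=\frac1k\sum z_iz_i^*$. Then
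\[
\mathbb E\tr R^2=\frac1k+\frac{k-1}k\tr\rho^2=\frac1k+\frac{k-1}{k\,\nu(f)} .
\]
Choose an outcome for which $\tr R^2$ is at most this value, and a subspace $L$ of dimension $k$ that contains the $z_i$. Lemmas \ref{semi} and \ref{cert} give $\nu_k(f)\ge\nu(h|_L)\ge1/\tr R^2$, which is the second inequality.

Now make the same construction with $h'$ and $\rho'$, and write $r=r(f)$. The vectors $y_i=\sqrt{r/k}\,z_i$ satisfy $|y_i|^2=r/k$ and $\sum\mathbb E\,y_iy_i^*=r\rho'$. The operator $\mathrm{id}-r\rho'$ is positive semidefinite, so it is a finite sum of operators $yy^*$ with $|y|^2\le r/k$. We add these constant vectors to the list and apply Theorem \ref{mss}. We obtain an outcome with $r\|R\|\le(1+\sqrt{r/k})^2$. Since $r_k(f)\ge1/\|R\|$ by the same two lemmas, the first inequality follows.
\end{proof}

Together with Lemma \ref{basic}(ii), this gives a linear bound for the slice rank.

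\begin{cor}
For $1\le k\le N$ we have $\sr_k(f)\ge\min\{\sr(f),k\}/(4d)$.
\end{cor}

\begin{exa}\label{ex}
Let $V$ be the space of matrices with rows $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$. Put $\Delta_{ij}=x_iy_j-x_jy_i$ and $f=\Delta_{12}\Delta_{13}\Delta_{23}^2$, so that $d=8$.

The degrees of $f$ in the three columns are $2,3,3$. Hence, for the standard inner product, the columns of a contact point have squared norms $2/8$, $3/8$, $3/8$. Averaging over $SU(2)$ and over the phases of the columns, we find an element of $\mathcal K(f)$ with eigenvalues $1/8$ and $3/16$. So $r(f)\ge16/3$ by Lemma \ref{cert}.

Adding a multiple of the first row to the second preserves $f$. After such a change, a general hyperplane has the form $y_1=\lambda(x_2,x_3,y_2,y_3)$. Give the weights $0,1,1,2,2$ to $x_1,x_2,x_3,y_2,y_3$. The restriction of $f$ then has weight at least $2+2+6=10$. Thus
\[
r_5(f)\le\frac{24}5<5=\min\{r(f),5\}.
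\]
\end{exa}

\section{Sections of Semistable Hypersurfaces}\label{ss}

In this section we extend the optimal weighting of a general section to the whole space. The argument follows the pattern of the Grauert--M\"ulich theorem: a step of the filtration with a large gap in the weights cannot move in a pencil of sections. The Grauert--M\"ulich theorem itself was applied to linear sections of hypersurfaces in \cite{PRT}, in order to study their variation in moduli.

We fix $f\ne0$ and $1\le k<N$.

\subsection{The optimal weighting along a pencil}

\begin{lema}\label{generic}
There is a dense open set $\Omega\subset Gr(k,V)$ on which $f|_L\neq0$, the optimal weighting of $f|_L$ has constant type, and its filtration is given by subbundles of the dual tautological bundle.
\end{lema}

\begin{proof}
For each type $\tau$, the pairs formed by a subspace $L$ and a weighting of type $\tau$ admissible for $f|_L$ make up a closed subset $Z_\tau$ of a flag bundle over $Gr(k,V)$. Only finitely many types occur as optimal ones. So $Z_\tau\to Gr(k,V)$ is surjective for some $\tau$ with sum of squares $\nu_k(f)$. Over the open set where $\nu(f|_L)=\nu_k(f)$, this map is bijective by Proposition \ref{kempf}. As we are in characteristic zero, it has a regular section over a smaller dense open set.
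\end{proof}

Fix $L\in\Omega$. Let $v$ be the optimal weighting of $f|_L$, with distinct weights $a_1>\dots>a_q\ge0$ and filtration $0=F_0\subset F_1\subset\dots\subset F_q=L^*$. Put $u=2a_q$. We say that a vector $e\in V$ is \emph{good} if
\[
v\big((\partial_e^{\,i}f)|_L\big)\ge d-iu\qquad\text{for all } i\ge0 .
\]

\begin{lema}\label{pencil}
Every class in $V/L$ contains a good vector.
\end{lema}

\begin{proof}
The zero vector is good, so let $e\notin L$ and put $W=L+\C e$. Choose $y\in L^*\setminus F_{q-1}$, so that $v(y)=a_q$, and let $A\subset L$ be its kernel. Let $C\cong\mathbb P^1$ be the pencil of hyperplanes of $W$ that contain $A$. The dual tautological bundle $\cE$ on $C$ fits into exact sequences
\[
0\to\cO(-1)\to W^*\otimes\cO\to\cE\to0,\qquad 0\to\cO(1)\to\cE\to A^*\otimes\cO\to0 .
\]
In particular $\deg\cE=1$ and $H^0(\cE)=W^*$. The optimal filtrations over $C\cap\Omega$ extend to subbundles $0=\cF_0\subset\cF_1\subset\dots\subset\cF_q=\cE$.

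Let $1\le j<q$. The map $\cF_j\to A^*\otimes\cO$ is injective at the point $L$, because $y\notin F_j$. So $\cF_j$ has a generically bijective map to a trivial bundle. Taking determinants, we see that $n_j=-\deg\cF_j$ is a non-negative integer, and that $\cF_j$ is trivial if $n_j=0$.

The form $f$ gives a section of $S^d\cE$ that has weight at least $d$ over $C\cap\Omega$, and hence everywhere. Apply to its part of weight $d$ the polynomial $I$ given by Proposition \ref{kempf} for $f|_L$. By \eqref{semiinv}, the result is a section of
\[
\bigotimes_j\det(\cF_j/\cF_{j-1})^{\otimes Dda_j/\nu_k(f)},
\]
and it does not vanish at $L$. So this line bundle has non-negative degree. Summing by parts, we get
\[
0\le\sum_{j=1}^qa_j\deg(\cF_j/\cF_{j-1})=a_q-\sum_{j=1}^{q-1}(a_j-a_{j+1})\,n_j .
\]
Consequently
\begin{equation}\label{gap}
\gamma:=\sum_{j:\ n_j>0}(a_j-a_{j+1})\ \le\ a_q .
\end{equation}

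The subspaces $H^0(\cF_j)\subset W^*$ with $n_j=0$ are nested, and they restrict injectively to $L$. After adding a vector of $L$ to $e$, we may therefore assume that they all vanish on $e$. We claim that $e$ is now good.

The maps $x\mapsto x+t\,y(x)e$ identify $L$ with the members of the pencil near $L$. Under this identification the bundles $\cF_j$ become subspaces $F_j(t)\subset L^*$. By the choice of $e$, we have $F_j(t)=F_j$ whenever $n_j=0$. The restriction of $f$ becomes
\[
f(x+t\,y(x)e)=\sum_i\frac{t^i}{i!}\,y^i\,(\partial_e^{\,i}f)|_L .
\]
Choose a power series $g(t)$ of automorphisms of $L^*$ with $g(0)=\mathrm{id}$ and $g(t)F_j=F_j(t)$ for all $j$. Its coefficients preserve each $F_j$ with $n_j=0$, so they lower the weight of a linear form by at most $\gamma$. Thus, if $t$ is given the weight $\gamma$, the substitution $g(t)$ does not lower the weight of any monomial. By admissibility, $f(x+t\,y(x)e)=g(t)\cdot h(t)$, where all the coefficients of the series $h(t)$ have weight at least $d$. Comparing the coefficients of $t^i$, we obtain
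\[
i\,a_q+v\big((\partial_e^{\,i}f)|_L\big)\ge d-i\gamma .
\]
The claim now follows from \eqref{gap}.
\end{proof}

\begin{prop}\label{extend}
There is a weighting of $V$, admissible for $f$, whose weights are the $k$ weights of $v$ together with $N-k$ copies of $2a_q$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_k$ be a basis for $v$, and put
\[
L_0=\{z\in L:\ x_i(z)=0\text{ whenever }w_i>u\}.
\]
For $z\in L_0$, the operator $\partial_z$ lowers $v$ by at most $u$ and commutes with restriction to $L$. So the sum of a good vector and a vector of $L_0$ is good.

Next we show that a vector $z\in L$ with $v(\partial_zf|_L)\ge d-u$ lies in $L_0$. Suppose not, and let $a>u$ be the largest weight of a variable with $x_i(z)\ne0$. Let $\bar z$ be the component of $z$ in the coordinates of weight $a$. The part of $\partial_zf|_L$ of weight $d-a$ is $\partial_{\bar z}(f|_L)_0$, and it must vanish. Thus $v$ is not reduced. By Lemma \ref{lower}, this contradicts its optimality.

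By Lemma \ref{pencil}, there is a complement $E$ of $L$ with a basis of good vectors. Let $e\in E$, and let $e'$ be a good vector in the same class. By linearity, $z=e-e'$ satisfies $v(\partial_zf|_L)\ge d-u$. Hence $z\in L_0$, and $e$ is good.

Finally, expand $f$ in coordinates on $V=L\oplus E$. Since every $e\in E$ is good, the coefficient of each monomial of degree $i$ in the coordinates of $E$ is a polynomial on $L$ of weight at least $d-iu$. Giving the weight $u$ to the coordinates of $E$ produces the required weighting.
\end{proof}

\subsection{The semistable case}

\begin{proof}[Proof of Theorem \ref{m3}]
Write $\nu_k=\nu_k(f)$. Since $\nu(f)=N$, Theorem \ref{m2} gives $\nu_k\ge kN/(N+k-1)$.

By Lemma \ref{basic}(i), the weights of $v$ add up to $\nu_k$. Applying Lemma \ref{basic}(iii) to the weighting of Proposition \ref{extend}, we find
\[
N\le\nu_k+2(N-k)\,a_q .
\]
As $\nu_k\le k$, it follows that $a_q\ge1/2$. As $a_q\le\nu_k/k$, it also follows that $\nu_k\ge kN/(2N-k)$. For $k=N-1$, Lemma \ref{basic}(i) then gives
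\[
\sum_i(w_i-1)^2=N-1-\nu_{N-1}\le\frac{N-1}{N+1}<1 . \qedhere
\]
\end{proof}

\subsection{Moment polytopes}

To a nonzero form $h$ we attach the Gram matrix of its partial derivatives for the unitarily invariant inner product, normalized to have trace one. The \emph{moment polytope} $\Delta(f)$ is the set of spectra of these matrices, in decreasing order, as $h$ runs over the nonzero forms in the closure of $GL(V)\cdot f$. We use two facts from \cite{Nes} and its appendix (see also \cite{Kir}). The set $\Delta(f)$ is convex, and its point nearest to the origin is $(w_i/\nu(f))_i$, where the $w_i$ are the optimal weights in decreasing order.

\begin{cor}\label{poly}
Let $f$ be semistable. Every non-increasing probability vector in $\mathbb R^N$ with at most $k$ nonzero entries is within $\ell^1$-distance $\sqrt{(k-1)/N}$ of $\Delta(f)$.
\end{cor}

\begin{proof}
Such a vector is a convex combination of the vectors $u_j=(1/j,\dots,1/j,0,\dots,0)$ with $j\le k$, so it suffices to treat these. Let $L$ be a general subspace of dimension $j$. The composition of $f|_L$ with a projection onto $L$ lies in the orbit closure of $f$. Hence $\Delta(f)$ contains the vector $p$ formed by the optimal weights of $f|_L$, divided by $\nu_j(f)$ and followed by zeros. By Theorem \ref{m2},
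\[
\|p-u_j\|_1^2\le j\,\|p-u_j\|_2^2=j\Big(\frac1{\nu_j(f)}-\frac1j\Big)\le\frac{j-1}N . \qedhere
\]
\end{proof}

\end{document}
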